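# Exact Error Distribution of the Randomized SVD with Gaussian Sampling and an Arbitrary Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the spectral-norm error of the randomized singular value decomposition (SVD) for every input matrix, sample size and number of power iterations. For complex Gaussian samples, the number of samples needed to reach a tolerance $t$ has the law of $k+G$. Here $k$ counts the singular values above $t$, and $G$ is the length of the longest monotone chain of ones in a matrix of independent bits with explicit biases. The distribution function of the error is then a $k\times k$ Toeplitz determinant. For real Gaussian samples, we express it as a Pfaffian. In the complex case, we also obtain exact laws for the computed singular values and the largest principal angle, the exact mean-squared Frobenius error, and explicit sample-size bounds.

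## I. Introduction

Many matrices in signal processing and scientific computing are too large to factor, but are close to matrices of low rank. The randomized SVD [1] multiplies such a matrix by a few Gaussian vectors and projects it onto the span of the products. Its cost is set by the number of vectors, so a user needs to know how likely a given number is to reach a given accuracy. Although this question has been studied intensively [1]–[7], the known answers for the approximation error are bounds, worst-case laws or approximations. In this paper we compute the probability itself.

### A. Problem statement and contribution

The problem is to find the law of the spectral-norm error as an explicit function of the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of the input. Put $\tau_r^2=\sum_{i>r}\sigma_i^2$. For $\ell$ real samples, Halko, Martinsson and Tropp [1, Thm. 10.6] bound the mean error by

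$$\Big(1+\sqrt{\tfrac{r}{\ell-r-1}}\Big)\sigma_{r+1}+\frac{e\sqrt\ell}{\ell-r}\,\tau_r,\qquad 2\le r\le \ell-2. \tag{1}$$

Refinements appear in [2]. Witten and Candès [3] identify the error distribution for the worst input. Epperly and Webber [4] find the sharp worst-case mean-squared Frobenius error, and note that its gap to the actual error on decaying spectra is not well understood.

For a given input, [5] approximates the mean projector when the stable rank is large. The bounds of [6] concern the radius of a random section of an ellipsoid, which is the same random variable as the error without power iterations. The closest result is that of Wang and Townsend [7], who give an exact law for a different quantity, the largest principal angle, with real samples. Their formula is the mean of a matrix hypergeometric function over two random frames, and they evaluate it by Monte Carlo.

Our main contribution is the exact error law for complex samples (Theorem 1). It identifies the progress of the algorithm with a last-passage percolation model on independent bits, and it leaves no expectation or integral to evaluate. To our knowledge, this identification is new. For real samples we prove an exact but less explicit formula (Theorem 2). The percolation description and its corollaries are claimed for complex samples only.

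### B. Organization of the paper

Section II describes the algorithm and reduces its error to a count of positive eigenvalues. Section III derives the distribution. Section IV treats special regimes and applications, Section V works through an example, and Section VI concludes.

## II. System Model

### A. Matrix and sampling model

Let $A$ have rank $n$ and singular values $\sigma_1\ge\dots\ge\sigma_n>0$. Let $\Omega_\ell$ consist of the first $\ell$ vectors of a sequence of independent standard Gaussian vectors. These are either circular complex, or real when $A$ is real. With $q\ge0$ power iterations, the algorithm forms

$$Y_\ell=(AA^*)^qA\,\Omega_\ell$$

and returns $\Pi_\ell A$, where $\Pi_\ell$ is the orthogonal projector onto the range of $Y_\ell$. The residual is $E_\ell=(I-\Pi_\ell)A$.

By rotational invariance we may assume $A=\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$. Then $\Omega_\ell$ is $n\times\ell$ and $Y_\ell=\Sigma^{2q+1}\Omega_\ell$.

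Fix a tolerance $0<t<\sigma_1$ that is not a singular value. The excluded values of $t$ follow by right-continuity of distribution functions. Let $k$ be the number of singular values above $t$, and put $m=n-k$. Define

$$N_r=\min\{\ell:\sigma_r(E_\ell)\le t\},\qquad r=1,\dots,k,$$

where $\sigma_r(\cdot)$ denotes the $r$th largest singular value. Since $\sigma_r(E_\ell)$ is nonincreasing in $\ell$, we have $\mathbb P(\sigma_r(E_\ell)\le t)=\mathbb P(N_r\le\ell)$. We write $N=N_1$ for the number of samples needed to make $\|E_\ell\|\le t$.

### B. Error expression as an eigenvalue count

Let $n_+(\cdot)$ denote the number of positive eigenvalues, and put

$$D=\operatorname{diag}(d_1,\dots,d_n),\qquad d_i=\frac{\sigma_i^{4q+2}}{\sigma_i^2-t^2}. \tag{2}$$

**Lemma 1.** *Almost surely, for $0\le\ell\le n$, the number of singular values of $E_\ell$ above $t$ equals $k-n_+(\Omega_\ell^*D\Omega_\ell)$.*

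*Proof.* Let $H=\Sigma^2-t^2I$ and $\mathcal V=\operatorname{range}(Y_\ell)^\perp$. Since $E_\ell E_\ell^*=(I-\Pi_\ell)\Sigma^2(I-\Pi_\ell)$, the number in question is the positive index of the form $H$ on $\mathcal V$.

The subspace $\mathcal V'=H^{-1}\operatorname{range}(Y_\ell)$ is $H$-orthogonal to $\mathcal V$. On $\mathcal V'$, the form has Gram matrix $Y_\ell^*H^{-1}Y_\ell=\Omega_\ell^*D\Omega_\ell$. This matrix is almost surely invertible, because its determinant is a nonzero polynomial in the Gaussian entries. Hence $\mathcal V\cap\mathcal V'=\{0\}$, and the two subspaces are complementary. By Sylvester's law of inertia, their positive indices add up to $n_+(H)=k$. ∎

## III. Error Distribution Derivation

By Lemma 1, we need the joint law of the counts $n_+(\Omega_\ell^*D\Omega_\ell)$ for an indefinite matrix $D$.

### A. Related results

Two bodies of work are relevant. The first concerns the leading blocks of $U^*DU$, where $U$ is Haar unitary. Let $z^\ell_1\ge\dots\ge z^\ell_\ell$ be the eigenvalues of the block of order $\ell$. For a decreasing vector $y$, write $\Delta(y)=\prod_{i<j}(y_i-y_j)$.

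**Fact 1** (Baryshnikov [8]). *If $D$ has distinct eigenvalues, then $(z^1,\dots,z^{n-1})$ is uniformly distributed on the polytope*

$$z^\ell_i\ge z^{\ell-1}_i\ge z^\ell_{i+1},\qquad 1\le i<\ell\le n.$$

*The volume of this polytope is $\Delta(z^n)/\prod_{h=0}^{n-1}h!$.*

The density of one row and the correlation kernel of this array are known [9], [10]. They determine our probabilities implicitly, as integrals over many eigenvalues. For the classical ensembles, Borodin and Olshanski [11] related eigenvalue counts to discrete point processes. When $D$ has a single positive entry, the law of the count is the formula of Gao, Smith and Clark [12] for the output of an optimum antenna combiner.

The second body of work concerns a $k\times m$ matrix $W$ of zeros and ones. A *chain* is a sequence of positions $(i,j)$ along which $i$ is nondecreasing and $j$ is strictly increasing. Let $G_r$ be the largest number of ones covered by $r$ chains, and put $G_0=0$. We write $s_\lambda$ for the Schur polynomial of a partition $\lambda$, and $\lambda'$ for the conjugate partition.

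**Fact 2** (Knuth [13], Greene [14]). *The differences $G_r-G_{r-1}$, $1\le r\le k$, form a partition $\lambda(W)$ with parts at most $m$. For each such partition $\lambda$,*

$$\sum_{W:\,\lambda(W)=\lambda}\ \prod_{i,j}(x_ib_j)^{W_{ij}}=s_\lambda(x_1,\dots,x_k)\,s_{\lambda'}(b_1,\dots,b_m).$$

After normalization these weights form a Schur measure [15]. The variable $G_1$ is the last-passage time studied in [16], [17].

### B. Error distribution expression

For positive vectors $a=(a_1,\dots,a_k)$ and $b=(b_1,\dots,b_m)$, let $W$ have independent entries with

$$\mathbb P(W_{ij}=1)=p_{ij}=\frac{b_j}{a_i+b_j}. \tag{3}$$

Define coefficients $c_u$, with $c_u=0$ for $u<0$, and a function $\Phi_h$ by

$$\sum_{u\ge0}c_uz^u=\frac{\prod_j(1+b_jz)}{\prod_i(1-a_iz)},\qquad \Phi_h(a,b)=\frac{\det[c_{h-r+s}]_{r,s=1}^k}{\prod_ia_i^h\,\prod_{i,j}(1+b_j/a_i)}. \tag{4}$$

**Theorem 1.** *Let the samples be complex, and take $a_i=d_i$ and $b_j=-d_{k+j}$ from (2). Then*

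$$(N_r)_{1\le r\le k}\ \overset{d}{=}\ \big(k+1-r+G_r-G_{r-1}\big)_{1\le r\le k}. \tag{5}$$

*In particular $N\overset d=k+G_1$, and*

$$\mathbb P(\|E_{k+h}\|\le t)=\Phi_h(a,b),\qquad 0\le h\le m. \tag{6}$$

Without power iterations, the biases are

$$p_{ij}=\frac{\sigma_{k+j}^2\,(\sigma_i^2-t^2)}{t^2\,(\sigma_i^2-\sigma_{k+j}^2)}.$$

For $\ell=k+h$, formula (6) takes $O(n\ell+k^3)$ arithmetic operations.

The theorem follows from a statement about any indefinite diagonal matrix. Let $D=\operatorname{diag}(a_1,\dots,a_k,-b_1,\dots,-b_m)$ and $\nu(\ell)=n_+(\Omega_\ell^*D\Omega_\ell)$. By Cauchy interlacing, $\nu$ rises from $\nu(0)=0$ to $\nu(n)=k$ in steps of $0$ or $1$. Let $T_1<\dots<T_k$ be its jump times, and define a partition $\Lambda$ by

$$T_r=r+\Lambda_{k+1-r}.$$

**Proposition 1.** *Let the samples be complex, let $a,b$ be any positive vectors, and put $x_i=1/a_i$. Then*

$$\mathbb P(\Lambda=\lambda)=\frac{s_\lambda(x)\,s_{\lambda'}(b)}{\prod_{i,j}(1+x_ib_j)}. \tag{7}$$

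*Consequently $\Lambda\overset d=\lambda(W)$, and $\mathbb P(\nu(k+h)=k)=\Phi_h(a,b)$ for $0\le h\le m$.*

*Proof.* Both sides of (7) are continuous in $(a,b)$. For the left side, this holds because the matrices $\Omega_\ell^*D\Omega_\ell$ are almost surely invertible. Both sides are also symmetric in $a$ and in $b$. We may therefore assume that $a$ and $b$ are strictly decreasing.

Write $\Omega_n=UR$, with $U$ Haar unitary and $R$ invertible and upper triangular. Then $\Omega_\ell^*D\Omega_\ell$ is congruent to the leading block of order $\ell$ of $U^*DU$. So $\nu(\ell)$ is the number of positive entries of the row $z^\ell$ in Fact 1.

*Step 1: splitting the polytope.* Fix $\mathcal T=\{T_1<\dots<T_k\}\subset\{1,\dots,n\}$, with complement $\{S_1<\dots<S_m\}$. Consider the arrays whose set of jump times is $\mathcal T$. Let $\mu^\ell$ list the positive entries of row $\ell$, and let $\eta^\ell$ list the absolute values of its negative entries, both in decreasing order.

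An interlacing inequality between a positive and a negative entry holds automatically. With $p=\nu(\ell)$, the remaining constraints on the positive entries are

$$\begin{aligned}
&\mu^\ell_1\ge\mu^{\ell-1}_1\ge\mu^\ell_2\ge\dots\ge\mu^{\ell-1}_{p-1}\ge\mu^\ell_p&&\text{if }\ell\in\mathcal T,\\
&\mu^\ell_1\ge\mu^{\ell-1}_1\ge\mu^\ell_2\ge\dots\ge\mu^\ell_p\ge\mu^{\ell-1}_p>0&&\text{if }\ell\notin\mathcal T.
\end{aligned}$$

The vectors $\eta^\ell$ obey the same constraints with the two cases exchanged. Up to a null set, the region is therefore the product of a region for the $\mu^\ell$ and a region for the $\eta^\ell$.

*Step 2: the volume of each factor.* Let $V_\ell(\mu)$ be the volume of the admissible $(\mu^1,\dots,\mu^{\ell-1})$ when $\mu^\ell=\mu$. We claim that

$$V_\ell(\mu)=\det[\varphi_r(\mu_i)]_{i,r=1}^{p},\qquad \varphi_r(y)=\frac{y^{\ell-T_r}}{(\ell-T_r)!}. \tag{8}$$

We argue by induction, starting from the empty determinant $V_0=1$. The function $V_\ell$ is obtained by integrating $V_{\ell-1}$ in its $i$th variable over $[\mu_{i+1},\mu_i]$, where $\mu_{p+1}=0$. By multilinearity, the result is the determinant with entries $\varphi_r(\mu_i)-\varphi_r(\mu_{i+1})$.

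- If $\ell\notin\mathcal T$, this determinant has order $p$, and $\varphi_r(0)=0$ for all $r\le p$. Adding to each row all the rows below it gives (8).
- If $\ell\in\mathcal T$, it has order $p-1$, and $\varphi_p\equiv1$. In (8), subtract from each row the next one and expand along the last column. This gives the same determinant.

This proves (8). The same formula holds for the $\eta^\ell$, with $S_s$ in place of $T_r$.

*Step 3: normalization.* Take $\ell=n$. The exponents $n-T_r$ and $n-S_s$ together run through $0,\dots,n-1$. Their factorials therefore cancel those in Fact 1. Also $\Delta(z^n)=\Delta(a)\Delta(b)\prod_{i,j}(a_i+b_j)$. The probability of $\mathcal T$ is thus

$$\frac{\det[a_i^{\,n-T_r}]}{\Delta(a)}\cdot\frac{\det[b_j^{\,n-S_s}]}{\Delta(b)}\cdot\frac1{\prod_{i,j}(a_i+b_j)}. \tag{9}$$

Let $\lambda$ be the partition corresponding to $\mathcal T$. Then $n-T_r=(k-r)+(m-\lambda_{k+1-r})$. By the bialternant formula, the first factor of (9) is

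$$s_{(m-\lambda_k,\dots,m-\lambda_1)}(a)=\Big(\prod_ia_i\Big)^ms_\lambda(x).$$

Next, $T_r>S_s$ holds exactly when $T_r-r\ge s$, and this happens for $\lambda'_s$ values of $r$. Hence $n-S_s=(m-s)+\lambda'_s$, and the second factor is $s_{\lambda'}(b)$. This proves (7).

*Step 4: the consequences.* By (3), the probability of a given matrix $W$ is $\prod_{i,j}(x_ib_j)^{W_{ij}}/(1+x_ib_j)$. Fact 2 then gives $\Lambda\overset d=\lambda(W)$.

Finally, $\nu(k+h)=k$ means $\Lambda_1\le h$. Let $\mathcal R$ be the partition with $k$ parts equal to $h$. For $\lambda\subset\mathcal R$ we have $s_{\mathcal R/\lambda}(a)=(\prod_ia_i)^hs_\lambda(x)$. We use the identity $\sum_\lambda s_{\mathcal R/\lambda}(a)s_\lambda(b)=s_{\mathcal R}(a,b)$ and expand its right side by the Jacobi–Trudi formula [18, Ch. I]. Then we apply the involution $s_\lambda\mapsto s_{\lambda'}$ in the variables $b$, which turns the complete symmetric functions of $(a,b)$ into the $c_u$. The result is

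$$\Big(\prod_ia_i\Big)^h\sum_{\lambda_1\le h}s_\lambda(x)s_{\lambda'}(b)=\det[c_{h-r+s}]_{r,s=1}^k.$$

Together with (7), this gives the last assertion. ∎

*Proof of Theorem 1.* By Lemma 1, $\sigma_r(E_\ell)\le t$ holds exactly when $\nu(\ell)\ge k+1-r$. Thus $N_r=T_{k+1-r}=k+1-r+\Lambda_r$, and Proposition 1 gives (5) and (6). ∎

For real samples the eigenvalue array is not uniform, and Step 1 no longer factors the probability. We use instead a Fourier representation of the positive definite cone, as Wirtz, Kieburg and Guhr [19] did for correlated Wishart matrices.

**Theorem 2.** *Let the samples be real, let $1\le\ell\le n-1$, and put $L=n-\ell$. Choose $\gamma>0$ with $1+\gamma/d_j>0$ for all $j$. Using principal branches, set*

$$f_r(y)=y^{r-1}(\gamma+\mathrm iy)^{-(L+1)/2}\prod_{j=1}^n\Big(1+\frac{\gamma+\mathrm iy}{d_j}\Big)^{-1/2}.$$

*Let $B$ be the skew-symmetric matrix with entries*

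$$B_{rs}=\iint_{\mathbb R^2}\operatorname{sgn}(y'-y)f_r(y)f_s(y')\,dy\,dy',\qquad 1\le r,s\le L,$$

*bordered by $B_{r,L+1}=\int_{\mathbb R}f_r$ when $L$ is odd. Then*

$$\mathbb P(\|E_\ell\|\le t)=\frac{\Gamma\big(\frac{L+1}2\big)}{2^L\pi^{(L+1)/2}}\operatorname{Pf}B. \tag{10}$$

The proof is in Appendix A.

## IV. Discussion and Application

The samples are complex throughout this section.

### A. Special regimes

*1) No oversampling.* We have $N=k$ exactly when $G_1=0$ in (5), that is, when $W$ has no ones. For $q=0$ this gives

$$\mathbb P(\|E_k\|\le t)=\prod_{i\le k<j}\frac{\sigma_i^2(t^2-\sigma_j^2)}{t^2(\sigma_i^2-\sigma_j^2)},\qquad \sigma_{k+1}<t<\sigma_k.$$

*2) One dominant singular value.* When $k=1$, all the ones of $W$ lie on one chain. So $N-1$ has the law of a sum of independent bits. This is the case covered by [12].

*3) Two-level spectrum.* Suppose that the $k$ large singular values are equal, and so are the $m$ small ones. Then all $p_{ij}$ equal one number $p$. Put $\bar p=1-p$ and

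$$N_*=\big(\sqrt{k\bar p}+\sqrt{mp}\big)^2,\qquad \varsigma=\Big(\frac{p\bar p}{km}\Big)^{1/6}\big(\sqrt{m\bar p}-\sqrt{kp}\big)^{2/3}\big(\sqrt{k\bar p}+\sqrt{mp}\big)^{2/3}.$$

Let $n\to\infty$ with $k/n$ and $p$ fixed, and assume $p<m/n$. By [16] and [17, Sec. 3], $(k+G_1-N_*)/\varsigma$ converges in law to the Tracy–Widom distribution $F_2$. By Theorem 1, so does $(N-N_*)/\varsigma$. The required sample size therefore fluctuates on the scale $n^{1/3}$.

### B. Other accuracy measures

Changing the diagonal matrix in Proposition 1 gives the laws of other outputs of the algorithm. Put $v_i=\sigma_i^{4q+2}$.

**Corollary 1.**

*(i) Take $a_i=v_i(\sigma_i^2-t^2)$ and $b_j=v_{k+j}(t^2-\sigma_{k+j}^2)$ in (3). For $r\le k$,*

$$\mathbb P(\sigma_r(\Pi_\ell A)>t)=\mathbb P\big(r+G_{k+1-r}-G_{k-r}\le\ell\big).$$

*(ii) For any $1\le k\le\ell\le n$, let $\theta_{\max}$ be the largest principal angle between $\operatorname{range}(Y_\ell)$ and the span of the first $k$ left singular vectors. For $0<\theta<\pi/2$,*

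$$\mathbb P(\theta_{\max}<\theta)=\Phi_{\ell-k}(a,b),\qquad a_i=v_i\tan^2\theta,\quad b_j=v_{k+j}.$$

*Proof.* The number of singular values of $\Pi_\ell A$ above $t$ is $n_+(Y_\ell^*(\Sigma^2-t^2I)Y_\ell)$. Let $P_k$ project onto the first $k$ coordinates. The number of principal angles below $\theta$ is $n_+(Y_\ell^*(P_k-\cos^2\theta\,I)Y_\ell)$. Up to a positive factor, each of these two matrices is $\Omega_\ell^*\operatorname{diag}(a,-b)\,\Omega_\ell$ for the stated $a,b$. Now apply Proposition 1. ∎

Part (ii) is the complex counterpart of the formula in [7], with no expectation left in it.

For the Frobenius norm, let $\xi_1,\dots,\xi_n$ be independent with $\mathbb P(\xi_i>y)=1/(1+y)$ for $y\ge0$. Let $\mathcal I$ be the set of indices of the $\ell$ largest products $v_i\xi_i$. This is the Pareto sampling design of survey statistics [20].

**Corollary 2.** *For $1\le\ell<n$,*

$$\mathbb E\|E_\ell\|_F^2=\mathbb E\sum_{i\notin\mathcal I}\sigma_i^2.$$

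*Proof.* Let $g_j^*$ be the rows of $\Omega_\ell$. Fix $i$ and put $Q=g_i^*\big(\sum_{j\ne i}v_jg_jg_j^*\big)^{-1}g_i$. The Sherman–Morrison formula gives $(\Pi_\ell)_{ii}=v_i/(v_i+1/Q)$.

We have $Q>y$ exactly when $y^{-1}g_ig_i^*-\sum_{j\ne i}v_jg_jg_j^*$ has a positive eigenvalue. By Proposition 1 with $k=1$, this is as likely as seeing fewer than $\ell$ ones among independent bits with biases $yv_j/(1+yv_j)$, $j\ne i$. These biases equal $\mathbb P(v_j\xi_j>1/y)$.

Hence $1/Q$ has the law of $\Theta$, the $\ell$th largest of the $v_j\xi_j$ with $j\ne i$. Therefore

$$\mathbb E(\Pi_\ell)_{ii}=\mathbb E\frac{v_i}{v_i+\Theta}=\mathbb P(v_i\xi_i>\Theta)=\mathbb P(i\in\mathcal I).$$

The claim follows from $\|E_\ell\|_F^2=\sum_i\sigma_i^2\big(1-(\Pi_\ell)_{ii}\big)$. ∎

### C. Application: choice of the sample size

Formula (6) gives the smallest sample size that meets a prescribed failure probability. Theorem 1 also leads to bounds that need no determinant. With $d_i$ as in (2), define

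$$M(z)=\sum_{i=1}^n\frac{zd_i}{zd_i-1},\qquad z>z_0=\max_{i\le k}\frac1{d_i}.$$

**Corollary 3.** *We have $\mathbb EN\le\inf_{z>z_0}M(z)$. For $z_0<z_1<z_2$,*

$$\mathbb P(\|E_\ell\|>t)\le\exp\Big(-\int_{z_1}^{z_2}\big(\ell+1-M(z)\big)\frac{dz}z\Big). \tag{11}$$

*If $q=0$ and $0\le r<n$, then $\mathbb EN\le(\sqrt r+\tau_r/t)^2$. If moreover $\ell>r$ and $\rho>1$, then*

$$\mathbb P\Big(\|E_\ell\|>\frac{\sqrt\rho\;\tau_r}{\sqrt\ell-\sqrt r}\Big)\le\Big(\frac{e^{1-1/\rho}}\rho\Big)^{\ell-\sqrt{\ell r}}. \tag{12}$$

The proof is in Appendix B. In the two-level regime above, minimizing $M$ gives exactly $N_*$, so the bound on the mean is asymptotically attained. The error scale in (12) is $\tau_r/(\sqrt\ell-\sqrt r)\le2\sqrt\ell\,\tau_r/(\ell-r)$. Unlike the real-sample bound (1), it has no separate term in $\sigma_{r+1}$.

## V. Numerical Example

Take $q=0$, squared singular values $(4,3,1,1)$ and $t^2=2$. Then $k=m=2$, $a=(2,3)$ and $b=(1,1)$. The coefficients in (4) are $(c_0,c_1,c_2,c_3)=(1,7,30,108)$, and $\prod_{i,j}(1+b_j/a_i)=4$. Formula (6) gives

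$$\mathbb P(\|E_2\|\le t)=\frac14,\qquad \mathbb P(\|E_3\|\le t)=\frac{7^2-30}{6\cdot4}=\frac{19}{24},\qquad \mathbb P(\|E_4\|\le t)=\frac{30^2-7\cdot108}{36\cdot4}=1.$$

The middle value can be checked in two independent ways. First, the rows of $W$ have biases $1/3$ and $1/4$. A chain of two ones thus has probability $\frac13\cdot\frac12+\frac23\cdot\frac14\cdot\frac14=\frac5{24}$.

Second, the orthogonal complement of $\operatorname{range}(\Omega_3)$ is a uniformly random line. Failure is therefore the event $e_1/2+e_2/3>e_3+e_4$, where the $e_i$ are independent unit exponentials. Its probability is $\frac39-\frac2{16}=\frac5{24}$.

## VI. Conclusion

We have found the exact distribution of the spectral-norm error of the Gaussian randomized SVD for every input. With complex samples, the oversampling needed to reach a tolerance is a longest-chain statistic of independent bits, and the error law is a Toeplitz determinant of order $k$. The same argument covers the computed singular values and the largest principal angle. With real samples, the error law is a Pfaffian of order about $n-\ell$. We do not know whether the real case has a comparable description by independent variables.

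## Appendix A: Proof of Theorem 2

The event $\|E_\ell\|\le t$ says that $t^2I-\Sigma^2$ is nonnegative on

$$\operatorname{range}(Y_\ell)^\perp=\Sigma^{-(2q+1)}\big(\operatorname{range}(\Omega_\ell)^\perp\big).$$

The subspace $\operatorname{range}(\Omega_\ell)^\perp$ has the law of the range of an $n\times L$ real Gaussian matrix $Z$. So we need $\mathbb P(X\succeq0)$ for $X=-\frac12Z^{\mathsf T}D^{-1}Z$.

Let $K$ be a real symmetric $L\times L$ matrix with eigenvalues $y_1,\dots,y_L$, and put $S=\gamma I+\mathrm iK$. We have

$$\mathbb E\,e^{\operatorname{tr}SX}=\prod_{j=1}^n\det(I+S/d_j)^{-1/2},\qquad \int_{C\succ0}e^{-\operatorname{tr}SC}\,dC=\Gamma_L\big(\tfrac{L+1}2\big)\det(S)^{-(L+1)/2}. \tag{13}$$

The first identity is a Gaussian integral. The second is [21, Thm. 2.1.11], with $\Gamma_L$ the multivariate gamma function. Powers are taken eigenvalue by eigenvalue.

For functions of the eigenvalues, [21, Thm. 3.2.17] gives

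$$dK=\frac{\pi^{L^2/2}}{\Gamma_L(L/2)}\prod_{r<s}(y_s-y_r)\,dy,\qquad y_1<\dots<y_L. \tag{14}$$

The product in (14) is at most $\prod_r(1+|y_r|)^{L-1}$. The squared moduli of the two functions in (13) are bounded by constant multiples of $\prod_r(1+|y_r|)^{-n}$ and $\prod_r(1+|y_r|)^{-L-1}$, respectively. Since $n>L$, both functions are square integrable in $K$.

In particular $X$ has a density, and Parseval's identity applies:

$$\mathbb P(X\succeq0)=\frac{2^{L(L-1)/2}\,\Gamma_L\big(\frac{L+1}2\big)}{(2\pi)^{L(L+1)/2}}\int\det(S)^{-(L+1)/2}\prod_j\det(I+S/d_j)^{-1/2}\,dK.$$

The power of $2$ in the numerator appears because $\operatorname{tr}KX$ counts each off-diagonal entry twice. Now insert (14) and use $\Gamma_L(\frac{L+1}2)/\Gamma_L(\frac L2)=\Gamma(\frac{L+1}2)/\sqrt\pi$. This yields

$$\mathbb P(X\succeq0)=\frac{\Gamma\big(\frac{L+1}2\big)}{2^L\pi^{(L+1)/2}}\int_{y_1<\dots<y_L}\det[f_r(y_s)]_{r,s=1}^L\,dy.$$

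Each $f_r$ with $r\le L$ is $O(|y|^{-(\ell+3)/2})$ at infinity, and is therefore integrable. By de Bruijn's formula [22], the last integral equals $\operatorname{Pf}B$. ∎

## Appendix B: Proof of Corollary 3

We use a stationary boundary, as in [23], and the exponential identity of Rains [24] in the probabilistic form given by Emrah, Janjigian and Seppäläinen [25]. We prove the version needed here. Put $x_i=1/a_i$.

*Boundary model.* For $z,w>z_0$, take variables $I_j\in\{0,1\}$ and $J_i\in\{0,1,2,\dots\}$, independent of each other and of $W$, with

$$\mathbb P(I_j=u)\propto(zb_j)^u,\qquad \mathbb P(J_i=u)\propto(x_i/w)^u.$$

Write $\mathbb E_{z,w}$ for the corresponding expectation. Define $F(0,j)=I_1+\dots+I_j$, $F(i,0)=J_1+\dots+J_i$, and

$$F(i,j)=\max\{F(i-1,j),\ F(i,j-1)+W_{ij}\}.$$

With zero boundary values, this recursion computes $G_1$. Hence $F(k,m)\ge G_1$. Also

$$F(k,m)=\sum_jI_j+\sum_iJ_i',\qquad J_i'=F(i,m)-F(i-1,m).$$

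*Stationarity.* We claim that when $z=w$, the $J'_i$ are independent and have the same laws as the $J_i$. At the cell $(i,j)$, the incoming increments are $I=F(i-1,j)-F(i-1,j-1)$ and $J=F(i,j-1)-F(i-1,j-1)$. The outgoing increments are

$$I'=F(i,j)-F(i,j-1)=\max(I-J,W_{ij}),\qquad J'=F(i,j)-F(i-1,j)=\max(0,J+W_{ij}-I).$$

Put $W'=\min(I,J+W_{ij})$. The map $(I,J,W_{ij})\mapsto(I',J',W')$ exchanges $(0,u,1)$ with $(1,u+1,0)$ and fixes every other triple. The two exchanged triples have the same weight $x_ib_j(x_i/z)^u$, so the map preserves the product law.

Process the cells row by row. By induction, the increments along the boundary of the processed region stay independent and keep their laws. This proves the claim.

*Mean and tail.* Taking means in the case $z=w$ gives

$$\mathbb EN\le k+\sum_j\frac{zb_j}{1+zb_j}+\sum_i\frac{x_i}{z-x_i}=M(z).$$

Now let $w>z$. Multiplying by $(w/z)^{\sum_jI_j}$ changes the parameter of the $I_j$ from $z$ to $w$, up to normalization. Therefore

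$$\mathbb E_{z,w}\Big(\frac wz\Big)^{F(k,m)}=\prod_j\frac{1+wb_j}{1+zb_j}\cdot\mathbb E_{w,w}\Big(\frac wz\Big)^{\sum_iJ'_i}=\prod_j\frac{1+wb_j}{1+zb_j}\prod_i\frac{1-x_i/w}{1-x_i/z}.$$

Multiply by $(w/z)^k$ and apply Theorem 1 to get

$$\mathbb E\Big(\frac wz\Big)^N\le\prod_{i=1}^n\frac{wd_i-1}{zd_i-1}=\exp\int_z^wM(y)\frac{dy}y.$$

Markov's inequality for the event $\{N\ge\ell+1\}$ gives (11).

*Explicit bounds.* For $q=0$ we have $z_0<1$ and $M(z)=\sum_iz\sigma_i^2/\big(t^2+(z-1)\sigma_i^2\big)$. For $z>1$, bound the first $r$ terms by $z/(z-1)$ and the others by $z\sigma_i^2/t^2$. This gives

$$M(z)\le\frac{rz}{z-1}+\frac{z\tau_r^2}{t^2}.$$

The infimum of the right side is $(\sqrt r+\tau_r/t)^2$.

For (12), take $t=\sqrt\rho\,\tau_r/(\sqrt\ell-\sqrt r)$. If $t\ge\sigma_1$ there is nothing to prove, and if $t$ is a singular value we pass to the limit from above. Put

$$\beta=\ell-\sqrt{\ell r},\qquad z_1=\frac{\sqrt\ell}{\sqrt\ell-\sqrt r},\qquad z_2=\rho z_1.$$

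For $z>z_1$ we have $rz/(z-1)\le\sqrt{\ell r}$, and also $\tau_r^2/t^2=\beta/z_2$. Hence $\ell-M(z)\ge\beta(1-z/z_2)$. The integral in (11) is then at least $\beta(\log\rho-1+1/\rho)$, which is (12). ∎

## References

[1] N. Halko, P.-G. Martinsson and J. A. Tropp, "Finding structure with randomness," *SIAM Rev.*, vol. 53, 2011.

[2] J. A. Tropp and R. J. Webber, "Randomized algorithms for low-rank matrix approximation: Design, analysis, and applications," arXiv:2306.12418.

[3] R. Witten and E. Candès, "Randomized algorithms for low-rank matrix factorizations: Sharp performance bounds," *Algorithmica*, vol. 72, 2015.

[4] E. N. Epperly and R. J. Webber, "Sharp analysis of sketched least squares and randomized low-rank approximation," arXiv:2605.19096.

[5] M. Dereziński, F. Liang, Z. Liao and M. W. Mahoney, "Precise expressions for random projections: Low-rank approximation and randomized Newton," *NeurIPS*, 2020.

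[6] A. Hinrichs, D. Krieg, E. Novak, J. Prochno and M. Ullrich, "Random sections of ellipsoids and the power of random information," *Trans. Amer. Math. Soc.*, vol. 374, 2021.

[7] C. Wang and A. Townsend, "Beyond singular value gaps in randomized subspace approximation," arXiv:2603.01191.

[8] Yu. Baryshnikov, "GUEs and queues," *Probab. Theory Related Fields*, vol. 119, 2001.

[9] G. Olshanski, "Projections of orbital measures, Gelfand–Tsetlin polytopes, and splines," *J. Lie Theory*, vol. 23, 2013.

[10] A. Metcalfe, "Universality properties of Gelfand–Tsetlin patterns," *Probab. Theory Related Fields*, vol. 155, 2013.

[11] A. Borodin and G. Olshanski, "The ASEP and determinantal point processes," *Comm. Math. Phys.*, vol. 353, 2017.

[12] H. Gao, P. J. Smith and M. V. Clark, "Theoretical reliability of MMSE linear diversity combining in Rayleigh-fading additive interference channels," *IEEE Trans. Commun.*, vol. 46, 1998.

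[13] D. E. Knuth, "Permutations, matrices, and generalized Young tableaux," *Pacific J. Math.*, vol. 34, 1970.

[14] C. Greene, "An extension of Schensted's theorem," *Adv. Math.*, vol. 14, 1974.

[15] A. Okounkov, "Infinite wedge and random partitions," *Selecta Math.*, vol. 7, 2001.

[16] K. Johansson, "Discrete orthogonal polynomial ensembles and the Plancherel measure," *Ann. of Math.*, vol. 153, 2001.

[17] J. Gravner, C. A. Tracy and H. Widom, "Limit theorems for height fluctuations in a class of discrete space and time growth models," *J. Stat. Phys.*, vol. 102, 2001.

[18] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. Oxford Univ. Press, 1995.

[19] T. Wirtz, M. Kieburg and T. Guhr, "Asymptotic coincidence of the statistics for degenerate and non-degenerate correlated real Wishart ensembles," arXiv:1504.03177.

[20] B. Rosén, "On sampling with probability proportional to size," *J. Statist. Plann. Inference*, vol. 62, 1997.

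[21] R. J. Muirhead, *Aspects of Multivariate Statistical Theory*. Wiley, 1982.

[22] N. G. de Bruijn, "On some multiple integrals involving determinants," *J. Indian Math. Soc.*, vol. 19, 1955.

[23] A.-L. Basdevant, N. Enriquez, L. Gerin and J.-B. Gouéré, "Discrete Hammersley's lines with sources and sinks," *ALEA*, vol. 13, 2016.

[24] E. M. Rains, "A mean identity for longest increasing subsequence problems," arXiv:math/0004082.

[25] E. Emrah, C. Janjigian and T. Seppäläinen, "Right-tail moderate deviations in the exponential last-passage percolation," arXiv:2004.04285.
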